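\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\hk}{\hat{\mathfrak k}}
\newcommand{\hp}{\hat{\mathfrak p}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title[Polygons in real semisimple Lie algebras]{Polygons in real semisimple Lie algebras and reduction of elliptic orbits by non-compact groups}
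\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a regular elliptic orbit of a real semisimple group, acted on by a reductive subgroup that need not be compact. We prove that the equivariant rational cohomology of the zero level of the moment map vanishes in odd degrees, and we give a closed formula for its Poincar\'e series. The same holds for an arbitrary elliptic orbit if the action on the zero level is locally free. This gives the Betti numbers of the spaces of polygons with generic elliptic sides in every real semisimple Lie algebra. These spaces parametrize parabolic Higgs fields for the real group on the trivial bundle over $\CP^1$. Unlike polygon spaces of compact groups, they can be disconnected.
\end{abstract}

\maketitle

\section{Introduction}

A polygon in a real semisimple Lie algebra is an $n$-tuple of elements, taken from prescribed adjoint orbits, whose sum is zero. The space of polygons up to conjugation is a symplectic quotient of the product of the orbits. The group ${\rm SU}(2)$ gives polygons in Euclidean $3$-space, and the elliptic orbits of ${\rm SU}(1,1)$ give polygons with time-like sides in Minkowski $3$-space \cite{F}. Biswas, Florentino, Godinho and Mandini \cite{BFGM} showed that these two kinds of spaces make up the fixed locus of $\Phi\mapsto-\Phi$ on the moduli space of rank two parabolic Higgs bundles over $\CP^1$ with trivial underlying bundle. They deduced that a space of Minkowski polygons retracts onto a projective space.

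We compute the Betti numbers of the corresponding spaces for every real semisimple group. More generally, we treat the reduction of an elliptic orbit by any reductive subgroup.

For compact groups the answer is due to Kirwan \cite{Ki}; see also \cite{HK}. For complex groups the polygon spaces are hyperpolygon spaces or additive character varieties, which are studied in \cite{Kon,FR,HLR,KNWG}. Nakajima \cite{Na} computes the Betti numbers of fixed loci of cyclic groups on quiver varieties of finite type. For holomorphic orbits the moment map is proper, and Paradan \cite{Pa} determines when the quotient is non-empty. In general the moment map is not proper, and the Lie algebra has no invariant norm, so Kirwan's Morse theory does not apply.

Let $\hat G_\C$ be a connected complex semisimple group, with Lie algebra $\hg$, Killing form $\langle\,,\rangle$ and compact form $\{x=-x^*\}$. Let $\theta$ be a holomorphic involution of $\hat G_\C$ commuting with $*$. Let $G_\C$ be a connected algebraic subgroup whose Lie algebra $\fg$ is stable under $\theta$ and $*$. Write
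$$\hg=\hk\oplus\hp,\qquad \fg=\fk\oplus\fp$$
for the eigenspace decompositions of $\theta$, and let $\hat K\supset K$ be the connected groups of $\hk\supset\fk$. The equation $\theta x^*=-x$ defines connected real forms $\hat G\supset G$, and $K_\R=K\cap G$ is maximal compact in both $K$ and $G$. Let $\pr:\hg\to\fg$ be the orthogonal projection. For $\lambda=\lambda^*\in\hk$, put
$$\mathcal O=\hat G\cdot\ii\lambda,\qquad L(\lambda)=\{\zeta\in\mathcal O\mid \pr\zeta=0\}.$$
The reduced space $M(\lambda)$ is the space of closed $G$-orbits in $L(\lambda)$, topologized as the Hausdorff quotient of $L(\lambda)$ \cite{RS}. Polygon spaces are the case $\hat G=G^n$, $\lambda=(\lambda_1,\dots,\lambda_n)$.

Let $\fq\subset\hg$ be the sum of the non-negative eigenspaces of $\operatorname{ad}\lambda$. Its $\hat K$-conjugates $\fq_b$ are parametrized by the points $b$ of a flag variety $Y$ of $\hat K$. Denote by $\fn_b$ the nilradical of $\fq_b$, and by $\lambda_b$ the character of $\fq_b$ conjugate to $\langle\lambda,\cdot\rangle$. We will assume one of the following conditions.
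\begin{enumerate}
\item[(A)] For all $b\in Y$, the elements of $\fp\cap[\fq_b,\fq_b]$ are nilpotent.
\item[(B)] The group $G$ acts on $L(\lambda)$ with finite stabilizers.
\end{enumerate}
Condition (A) holds for \emph{every} regular $\lambda$. For polygons it holds as soon as one $\lambda_i$ is regular.

Fix a $*$-stable maximal torus $T\subset K$, and let $\ft_\R$ be the real span of its cocharacters. The weights of $T$ on $\hg$ cut $\ft_\R$ into a fan $\Sigma$ of relatively open cones. For $\sigma\in\Sigma$, a superscript $\sigma$ denotes the part fixed by the torus that $\sigma$ spans. The subscripts $>0$ and $<0$ denote the sums of the weight spaces that are positive or negative on $\sigma$.

A \emph{positive pair} $(\sigma,Z)$ consists of a cone $\sigma\in\Sigma$ in the closed dominant chamber of $K$ and a component $Z$ of $Y^\sigma$, such that $\lambda_b>0$ on $\overline\sigma\setminus\{0\}$ for $b\in Z$. The pair $(\{0\},Y)$ is positive. Put
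$$c(\sigma,Z)=\dim(\fn_b\cap\hk)_{>0}+\dim(\fn_b\cap\hp)_{<0}-\dim\fg_{>0}\qquad(b\in Z).$$
For a nilpotent $y\in\fp^\sigma$, let $C_y$ be a maximal compact subgroup of its stabilizer in $K^\sigma$, with Haar measure of mass one. It acts on the Springer fiber $Z_y=\{b\in Z\mid y\in\fq_b\}$, and we set
$$Q_{Z,y}(a,q)=\sum_j\operatorname{tr}\big(a\mid H^{2j}(Z_y)\big)\,q^j\qquad(a\in C_y).$$
All cohomology has rational coefficients. Our main result is proved in Section~\ref{sec:back}.

\begin{theorem}\label{main}
Assume {\rm (A)} or {\rm (B)}. Then $H^*_G(L(\lambda))$ vanishes in odd degrees, and the series $\sum_j\dim H^{2j}_G(L(\lambda))\,u^j$ equals
\begin{equation}\label{formula}
\sum_{(\sigma,Z)}(-1)^{\dim\sigma}u^{c(\sigma,Z)}\sum_y u^{\dim Z-\dim K^\sigma y}
\int_{C_y}\frac{Q_{Z,y}(a,u^{-1})}{\det(1-u\Ad a\mid \operatorname{Lie}C_y)}\,da .
\end{equation}
Here $(\sigma,Z)$ runs over the positive pairs, and $y$ runs over representatives of the finitely many nilpotent $K^\sigma$-orbits in $\fp^\sigma$.
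\end{theorem}

\begin{rem}\label{remark}
\mbox{}
\begin{itemize}
\item Call $\lambda$ \emph{generic} if $\lambda_b$ is non-zero on every ray of $\Sigma$ for all $b\in Y^T$. If $\lambda$ is generic, or if (B) holds, then $H^*_G(L(\lambda))=H^*(M(\lambda))$. So \eqref{formula} is then the Poincar\'e polynomial of $M(\lambda)$.
\item Proposition \ref{green} expresses $Q_{Z,y}$ as an explicit sum of products over roots. Thus \eqref{formula} uses only root data and the classification of nilpotent orbits with their stabilizers.
\item The constant term of \eqref{formula} is the number of components of $M(\lambda)$. In particular, it decides whether a polygon with the given sides exists. Under (B), the space $M(\lambda)$ is a symplectic orbifold, and its top Betti number counts the compact components.
\end{itemize}
\end{rem}

The link with Higgs bundles is made in Section \ref{sec:higgs}. Let $S$ be the set of pairs $(b,x)$, with $b\in Y$, $x\in\fn_b\cap\hp$ and $\pr x=0$, that are semistable for the action of $K$ and the polarization $\lambda$.

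\begin{theorem}\label{model}
For every $\lambda$, the space $M(\lambda)$ is homeomorphic to $S\git K$, and the rings $H^*_G(L(\lambda))$ and $H^*_K(S)$ are isomorphic.
\end{theorem}

For polygons, a point of $S$ is a Higgs field $\Phi=\sum x_i\,dz/(z-z_i)$ with values in $\fp$, on the trivial $K$-bundle over $\CP^1$ with flags $b_i$ at marked points $z_i$. Semistability is tested on constant reductions, as for hyperpolygons. Such a field is fixed by $\Phi\mapsto-\theta\Phi$. When $\theta$ is inner, this is the involution $\Phi\mapsto-\Phi$ up to a gauge transformation. We do not treat non-trivial bundles or non-elliptic orbits.

Theorem \ref{model} rests on the extended Kostant--Sekiguchi--Vergne correspondence \cite{Bi2,Bie}; an analogue for quiver varieties is in \cite{CN}. To prove Theorem \ref{main} we introduce a Lagrange multiplier $y\in\fp$ for the equation $\pr x=0$. This is the device behind the point counts of \cite{CV,HLR}, and it is combined with a filtration by nilpotent orbits in \cite{Gu}. Those works concern complex moment maps. In our case the stability condition cannot in general be exchanged for a deformation of the equation, and $S$ can be singular even for generic $\lambda$. Sections \ref{sec:circle} and \ref{sec:back} deal with these two difficulties.

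\section{Elliptic orbits and an involution}

Let $X$ be the space of skew-Hermitian solutions $T_1,T_2,T_3:[0,\infty)\to\hg$ of Nahm's equations
$$T_1'=[T_2,T_3],\qquad T_2'=[T_3,T_1],\qquad T_3'=[T_1,T_2]$$
that converge exponentially to a conjugate of $(\ii\lambda,0,0)$. Put $\mu_j=T_j(0)$.

\begin{theorem}[\cite{Kr,Bi1,Kov}]
The $L^2$-metric modulo gauge transformations is a hyper-K\"ahler metric on $X$. The compact form of $\hat G_\C$ acts with moment maps $\mu_1,\mu_2,\mu_3$, and the following hold.
\begin{enumerate}
\item[(i)] In the complex structure $I_1$, the manifold $X$ is equivariantly biholomorphic to the cotangent bundle of the variety of conjugates of $\fq$. Its points are pairs $(\fq',x)$, with $x=\mu_2+\ii\mu_3$ in the nilradical of $\fq'$. The constant solutions form the zero section.
\item[(ii)] In the complex structure $I_3$, the map $\mu_1+\ii\mu_2$ is a biholomorphism onto $\hat G_\C\cdot\ii\lambda$.
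\end{enumerate}
\end{theorem}

Following \cite{Bi2,Bie}, consider the involution
$$(T_1,T_2,T_3)\longmapsto(\theta T_1,-\theta T_2,-\theta T_3).$$
In (i) it is $(\fq',x)\mapsto(\theta\fq',-\theta x)$. In (ii) it is the conjugation that defines $\hat G$. So the fixed component through the constant solution $(\ii\lambda,0,0)$ is identified both with $\mathcal O$ and with
$$E=\{(b,x)\mid b\in Y,\ x\in\fn_b\cap\hp\}.$$
On this component $\mu_1\in\hk$ and $\mu_2,\mu_3\in\hp$. We will compare $L(\lambda)$ and $S$ with
$$\mathcal Z=\{z\in E\mid \pr\mu_1(z)=\pr\mu_2(z)=\pr\mu_3(z)=0\}.$$

We need a growth estimate, which is used in the same way as the growth hypotheses of \cite{Mu}.

\begin{lemma}\label{growth}
If a path $\gamma:[0,\infty)\to X$ has $\int|\gamma'|^2<\infty$, then $|\mu_j(\gamma(t))|=O(t)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $r=1+\sum|\mu_j|$. Nahm's equations are quadratic, so there is a constant $\delta>0$ such that $|T_j(s)|\le2r$ for $s\le\delta/r$. The vector field $\eta_X$ of a skew-Hermitian $\eta$ is represented by the infinitesimal gauge transformation $\max(0,1-rs/\delta)\,\eta$. Computing the $L^2$-norm of this representative gives $|\eta_X|^2\le Cr|\eta|^2$.

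The moment map equations now give $|d\mu_j|\le C'\sqrt r$, so $\sqrt r$ is Lipschitz on $X$. By the Cauchy--Schwarz inequality, the distance from $\gamma(0)$ to $\gamma(t)$ is $O(\sqrt t)$.
\end{proof}

Let $\rho$ be the moment map of the circle that rotates $(T_2,T_3)$, normalized so that its gradient flow is $(\fq',e^tx)$. If $\rho$ is bounded along a trajectory, Lemma \ref{growth} forces $x=0$. So $\rho$ increases to infinity on each ray of the cotangent bundle. Since the sphere bundle is compact, $\rho$ is proper and bounded below. By \cite{HKLR}, it is a K\"ahler potential for $I_3$, up to a constant factor. The factor is positive because $\rho$ has a minimum.

\section{Spaces of Higgs fields}\label{sec:higgs}

For $b\in Y$ and $\xi$ in a $K$-conjugate of $\ft_\R$, put
$$w(b,\xi)=\lambda_{b_0}(\xi),\qquad b_0=\lim_{t\to-\infty}e^{t\xi}b .$$
Let $a$ be a vector in $\hp$ or in $\hp\oplus\fp$. Call $\xi$ \emph{admissible} for $(b,a)$ if $e^{t\xi}a$ converges as $t\to-\infty$. Call $(b,a)$ \emph{semistable} if $w(b,\xi)\le0$ for every admissible $\xi$. As usual, it suffices to test Hermitian $\xi$.

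The function $w(b,\cdot)$ is linear on the closure of each cone of $\Sigma$. If one point of a cone is admissible, then so is its whole closure. Hence semistability can be tested on conjugates of rays. It therefore depends only on $\fq$ and on the signs of the $\lambda_b$, for $b\in Y^T$, on the rays of $\Sigma$. Some integral element has the same $\fq$ and the same signs as $\lambda$. For that element, our definition is the Hilbert--Mumford criterion for an ample line bundle on $Y$. So geometric invariant theory applies, and in algebraic arguments we may take $\lambda$ integral. For generic $\lambda$, every semistable point is stable.

\begin{proof}[Proof of Theorem \ref{model}]
\emph{The real side.} Let $m_3$ be the Hermitian element of $\fg$ defined by
$$\langle m_3(z),\xi\rangle=\tfrac d{dt}\big|_{t=0}\,\rho(e^{t\xi}z)$$
for Hermitian $\xi\in\fg$, where the action is that of the structure $I_3$. Since $\rho$ is an invariant potential and $\hg$ is semisimple, $m_3$ is a non-zero constant multiple of $\pr\mu_3$. On $\mathcal O$ it lies in $\fp\cap\operatorname{Lie}G$. Its zero set in $L(\lambda)$ is $\mathcal Z$.

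The negative gradient flow of $|m_3|^2$ moves points of $L(\lambda)$ inside their $G$-orbits. It decreases $\rho$ at a rate proportional to $|m_3|^2$. Its trajectories therefore stay in compact sets, and $m_3$ tends to zero along them. The metric is real analytic, so the \L ojasiewicz inequality shows that the flow is a $K_\R$-equivariant deformation retraction of $L(\lambda)$ onto $\mathcal Z$; see \cite{Le}. Thus $H^*_G(L(\lambda))=H^*_{K_\R}(\mathcal Z)$.

Every closed orbit meets $\mathcal Z$, at a minimum of $\rho$. Moreover, $\rho(e^{t\xi}z)$ is strictly convex in $t$ unless $\xi$ fixes $z$. As in \cite{RS}, it follows that the $G$-orbit of a point $z\in\mathcal Z$ is closed and meets $\mathcal Z$ exactly in $K_\R z$. So $\mathcal Z/K_\R\to M(\lambda)$ is a continuous bijection. The retraction provides a continuous inverse.

\emph{The complex side.} Now use $I_1$, and put $m=-\ii\pr\mu_1:E\to\fk$. For $z=(b,x)$ and Hermitian $\xi\in\fk$, the path $e^{t\xi}z$ is a gradient trajectory of $\langle m,\xi\rangle$. We claim that
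\begin{equation}\label{slope}
\lim_{t\to-\infty}\langle m(e^{t\xi}z),\xi\rangle=
\begin{cases}w(b,\xi)&\text{if $\xi$ is admissible,}\\-\infty&\text{otherwise.}\end{cases}
\end{equation}
If the limit is finite, Lemma \ref{growth} gives $|e^{t\xi}x|=O(|t|)$, so $\xi$ is admissible. If $\xi$ is admissible, the path converges to a point $(b_0,x_0)$. This point is joined to $(b_0,0)$ through fixed points of $\xi$, along which $\langle m,\xi\rangle$ is constant. This proves \eqref{slope}. In particular, the zeros of $m$ are semistable.

Conversely, suppose that $Kz$ is closed in the semistable locus. We may assume that a maximal torus $A$ of the stabilizer of $z$ lies in $T$. Let $K'$ be the centralizer of $A$ in $K$. Suppose that \eqref{slope} is non-negative for a Hermitian $\xi\in\operatorname{Lie}K'$. After conjugating by $K'\cap K_\R$, the element $\xi$ lies in a cone $\sigma\in\Sigma$. Semistability gives $w(b,\cdot)=0$ on $\sigma$. The limit of $z$ under $\sigma$ is then semistable, so it lies in $Kz$. It is fixed by $A$ and by $\sigma$. Comparing ranks of stabilizers gives $\xi\in\operatorname{Lie}A$.

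The Kempf--Ness function of $z$ on the symmetric space of $K'$ is therefore constant along $A$, and has positive asymptotic slope in all other directions. Being convex, it has a minimum. At the corresponding point $m$ is orthogonal to $\operatorname{Lie}K'$. It also belongs to $\operatorname{Lie}K'$, by equivariance. So $m$ vanishes there.

We have shown that a point of $E$ is semistable exactly when its orbit closure meets $m^{-1}(0)$. By \cite{HL}, the quotient of this set is homeomorphic to $m^{-1}(0)/K_\R$, and the orbits meeting $m^{-1}(0)$ are the closed ones. Imposing $\pr x=0$, we get $\mathcal Z/K_\R\cong S\git K$.

Finally, compare the Leray spectral sequences of the Borel constructions of $S$ and $\mathcal Z$ over $S\git K$. Over an affine open set, $S$ has a fiber-preserving equivariant retraction onto the Kempf--Ness set of a linear embedding, which is proper over the quotient \cite{Ne,RS}. So, for both spaces, the stalk of the direct image at a point is the $K_\R$-equivariant cohomology of the corresponding closed orbit. Restriction from $S$ to $\mathcal Z$ is an isomorphism on these stalks. Hence $H^*_K(S)=H^*_{K_\R}(\mathcal Z)$.
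\end{proof}

If $\lambda$ is generic or (B) holds, then $K_\R$ acts on $\mathcal Z$ with finite stabilizers. This proves the first assertion of Remark \ref{remark}.

\section{A potential and two circle actions}\label{sec:circle}

From now on we assume (A) or (B). We first enlarge $S$ to a smooth variety. Let $\fr_b=[\fq_b,\fq_b]^\perp$ be the solvable radical of $\fq_b$. Its nilpotent elements form $\fn_b$. Put
$$\widetilde E=\{(b,x)\mid x\in\fr_b\cap\hp\},\qquad V=\widetilde E\times\fp,\qquad W(b,x,y)=\langle x,y\rangle .$$
Let $U\subset V$ be the semistable locus. Let $\widetilde S\supset S$ be the set of semistable points of $\widetilde E$ with $\pr x=0$.

\begin{proposition}\label{crit}
Every critical point of $W$ on $U$ has $y=0$. Consequently $\widetilde S$ is smooth, of pure dimension $\dim\widetilde E-\dim\fp$ if it is non-empty.
\end{proposition}

\begin{proof}
Let $(z,y)$ be a critical point, with $z=(b,x)$. Differentiating with respect to $y$, with respect to $x$, and along the action of $\hat K$ on $\widetilde E$ gives
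\begin{equation}\label{criteq}
\pr x=0,\qquad y\in[\fq_b,\fq_b],\qquad[x,y]=0 .
\end{equation}
So $y$ lies in the Lie algebra $\fs$ of the stabilizer of $(\fq_b,x)$ in $G_\C$.

Suppose that $z$ is unstable. Then $(\fq_b,x)$ is also unstable for $G_\C$. By Kempf's theorem \cite{Ke}, its optimal destabilizing cocharacters define a parabolic subgroup $P\subset G_\C$ that contains the stabilizer. The unipotent radical of $P$ acts simply transitively on these cocharacters. Since $\theta\fq_b=\fq_b$ and $\theta x=-x$, the involution $\theta$ permutes them. An involution of a torsor under a unipotent group has a fixed point, so some optimal cocharacter lies in $K$. As $y\in\operatorname{Lie}P$, this cocharacter destabilizes $(z,y)$. This is a contradiction, so $z\in\widetilde S$.

It remains to prove that the set $D$ of points of $\widetilde S$ at which $\pr:\widetilde E\to\fp$ is not a submersion is empty. It is closed, and invariant under $K$ and under scaling of $x$. The quotient $\widetilde S\git K$ is projective over the cone $\hp\git K$. If $D$ is non-empty, it therefore contains a closed orbit lying over the vertex. On this orbit $x$ is nilpotent, so the orbit lies in $S$. By Section \ref{sec:higgs} it contains a point $z\in\mathcal Z$. Let $y\ne0$ satisfy \eqref{criteq} at $z$. Since $\pr\mu_1(z)=0$, the algebra $\fs$ is stable under $*$.

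Under (B), the skew-Hermitian part of $\fs$ centralizes the point $\mu_1(z)+\ii\mu_2(z)$ of $L(\lambda)$, whose centralizer in $\fg$ is zero. So $\fs=0$, a contradiction.

Under (A), the elements $y$ and $y^*$ are nilpotent. Since $\fs$ is the Lie algebra of a reductive group, they lie in $[\fs,\fs]\subset[\fq_b,\fq_b]$. By (A), the Hermitian element $y+y^*$ is nilpotent, and hence zero. So $y$ is both skew-Hermitian and nilpotent, which again contradicts $y\neq0$.
\end{proof}

For a complex variety $A$, write
$$[A]=\sum_{j,k}(-1)^{j+k}\dim\operatorname{Gr}^W_kH^j_c(A)\,q^{k/2},\qquad P(A)=\sum_j\dim H^j(A)\,u^{j/2},$$
where $u=q^{-1}$ and $\operatorname{Gr}^W$ refers to the weight filtration. The virtual Poincar\'e polynomial $[A]$ is additive and has degree $\dim A$. If $K$ acts with finite stabilizers and has a geometric quotient, then $[A]=[K]\,[A/K]$. For a constructible set $A$ on which $W$ is defined, put
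$$\varphi(A)=[A\cap W^{-1}(0)]-[A\cap W^{-1}(1)].$$
A superscript ``nil'' denotes the subset where $y$ is nilpotent. The next lemma is a variant, for orbifolds, of an argument in \cite{BBS}.

\begin{lemma}\label{cancel}
Let $K\times\C^*$ act on a smooth variety $\mathcal U$, and let $W$ be a $K$-invariant function of weight one. Suppose that $K$ has finite stabilizers and a quasi-projective good geometric quotient $\mathcal Q$, in which every point has a limit as $t\to0$. Let $B\subset\mathcal Q^{\C^*}$ be a constructible set over which $W$ has no critical point. Let $A\subset\mathcal U$ be the set of points whose image has its limit in $B$. Then $\varphi(A)=0$.
\end{lemma}

\begin{proof}
Let $v\in\mathcal U$ lie over $f\in B$, and let $\Gamma$ be its stabilizer in $K$. Its stabilizer in $K\times\C^*$ is an extension of $\C^*$ by $\Gamma$. By Luna's slice theorem, the set of points of $\mathcal Q$ with limit $f$ is $N^+/\Gamma$, where $N^+$ is the positive weight part of the normal space to $Kv$.

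On $N^+$, the function $W$ is a weighted homogeneous polynomial in variables of positive weight. Its linear term is non-zero, because $dW_v$ is non-zero and has positive weight. Such a polynomial is part of a global coordinate system. So its two level sets in $N^+/\Gamma$ are finite quotients of affine spaces of the same dimension. The compactly supported cohomology of each is generated by the orientation class. After stratifying $B$ and the limit map, the two level sets in $A/K$ therefore have the same virtual Poincar\'e polynomial.
\end{proof}

\begin{proposition}\label{series}
As series in $u^{1/2}$,
$$\sum_j\dim H^j_K(S)\,u^{j/2}=q^{\dim K-\dim\widetilde E}\,\frac{\varphi(U^{\nil})}{[K]} .$$
\end{proposition}

\begin{proof}
We first add an auxiliary factor to remove the strictly semistable points. Let $R$ be the product of $N$ copies of the variety of complete flags in the vector space $\hg$. Let $R^s$ be the stable locus of ${\rm SL}(\hg)$ for the anticanonical polarization. At a point outside $R^s$, at least half of the flags are in special position with respect to some subspace. So the codimension $e$ of $R\setminus R^s$ tends to infinity with $N$.

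Polarize $Y\times R$ by $\lambda+\varepsilon\eta$, where $\eta$ is a generic rational class near the anticanonical class and $\varepsilon>0$ is small and rational. All $K$-semistable points of $V\times R$ and of $\widetilde E\times R$ are then stable. Call these loci $U_R$ and $\widetilde E_R$. Let $S_R\subset\widetilde S_R$ be the subsets of $\widetilde E_R$ lying over $S$ and $\widetilde S$. The Hilbert--Mumford criterion gives
$$U\times R^s\subset U_R\subset U\times R,$$
and similarly for $\widetilde E_R$, $\widetilde S_R$ and $S_R$.

\emph{Step 1.} We show that
\begin{equation}\label{step1}
\varphi(U_R^{\nil})=\varphi(U_R)=\varphi(\widetilde E_R\times\fp)=q^{\dim\fp}[\widetilde S_R].
\end{equation}
Consider the two actions of $\C^*$ that scale $x$ and $y$ respectively. The function $W$ has weight one for each. Limits exist in $U_R/K$, because this variety is projective over $(\hp\oplus\fp)\git K$. By Proposition \ref{crit}, all critical points of $W$ on $U_R$ lie in $\widetilde E_R\times\{0\}$.

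The first action preserves the eigenvalues of $y$, even in the limit. So Lemma \ref{cancel} applies to $U_R\setminus U_R^{\nil}$, which gives the first equality. For the second action, the open set $\widetilde E_R\times\fp$ contains the limits of its points, and so does its closed complement. Lemma \ref{cancel} applies to the complement, which gives the second equality. The third holds because $W$ is linear in $y$, and is identically zero in $y$ exactly when $\pr x=0$.

\emph{Step 2.} The varieties $S_R/K$ and $\widetilde S_R/K$ are projective over the cone $\hp\git K$, equivariantly for the scaling of $x$. Each therefore has the cohomology of its fiber over the vertex. These two fibers coincide, because $x$ is nilpotent on them.

The common fiber is projective, so $H^j(\widetilde S_R/K)$ has weights at most $j$. By Proposition \ref{crit}, $\widetilde S_R/K$ is an orbifold, so the weights are at least $j$. Poincar\'e duality and \eqref{step1} now give
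\begin{equation}\label{step2}
P(S_R/K)=q^{-\dim(\widetilde S_R/K)}\,[\widetilde S_R/K]
=q^{\dim K-\dim\widetilde E-\dim R}\,\frac{\varphi(U_R^{\nil})}{[K]} .
\end{equation}

\emph{Step 3.} By general position in the factor $R$, the pair $(S\times R,S_R)$ is $(2e-1)$-connected. By the Leray--Hirsch theorem, $H^*_K(S\times R)=H^*_K(S)\otimes H^*(R)$. So the left side of \eqref{step2} agrees with $P(R)\sum_j\dim H^j_K(S)u^{j/2}$ modulo $u^{e-1}$.

On the right side, $\varphi(U_R^{\nil})-\varphi(U^{\nil})[R]$ has degree at most $\dim V+\dim R-e$, and $q^{-\dim R}[R]=P(R)$. Divide \eqref{step2} by $P(R)$, which has constant term $1$, and let $N$ tend to infinity.
\end{proof}

\section{Springer fibers}

Fix $\sigma\in\Sigma$ and a component $Z$ of $Y^\sigma$. It is a flag variety of $\hat K^\sigma$. By \cite{KR}, the group $K^\sigma$ has finitely many nilpotent orbits in $\fp^\sigma$. Each nilpotent $y$ belongs to a triple $(y,h,f)$ satisfying the $\mathfrak{sl}_2$ relations, with $h\in\fk^\sigma$, $f\in\fp^\sigma$ and $[h,y]=2y$. We choose the triple so that $C_y$ fixes it.

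Given $a\in C_y$, let $\hat T$ be a maximal torus of $\hat K^\sigma$ that contains $a$ and has $h$ in its Lie algebra. For $b\in Z^{\hat T}$, let $\Delta_b$ and $\Delta'_b$ be the multisets of weights of $\hat T$ on $\fn_b\cap\hk^\sigma$ and on $\fn_b\cap\hp^\sigma$. Put
$$d_b=\#\{\alpha\in\Delta_b\mid\alpha(h)<0\}-\#\{\beta\in\Delta'_b\mid\beta(h)<-2\}.$$
The following proposition is an application of the method of De Concini, Lusztig and Procesi \cite{DLP}. For parity vanishing in graded Lie algebras see also \cite{LY}.

\begin{proposition}\label{green}
The cohomology of $Z_y$ is pure and vanishes in odd degrees. Moreover, $Q_{Z,y}(a,q)$ is the value at $a$ of
\begin{equation}\label{greenformula}
\sum_{b\in Z^{\hat T}}q^{d_b}\prod_{\substack{\alpha\in\Delta_b\\ \alpha(h)=0}}\frac{1-qe^\alpha}{1-e^\alpha}
\prod_{\substack{\beta\in\Delta'_b\\ \beta(h)=-2}}\frac{1-e^\beta}{1-qe^\beta},
\end{equation}
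which is a Laurent series in $q$ whose coefficients are regular functions on $\hat T$.
\end{proposition}

\begin{proof}
Let $\hk(j)$ and $\hp(j)$ be the $j$-eigenspaces of $h$ on $\hk^\sigma$ and $\hp^\sigma$. Let $\hat H\subset\hat P$ be the connected subgroups of $\hat K^\sigma$ with Lie algebras $\hk(0)\subset\hk({\ge}0)$. By the representation theory of $\mathfrak{sl}_2$, the orbit $\hat Hy$ is open in $\hp(2)$, and $\hat Py$ is open in $\hp({\ge}2)$.

Let $Z'$ be a component of the fixed locus of $h$ in $Z$. It is an $\hat H$-orbit, and its attracting set $Z''$ is a $\hat P$-orbit. The element $y$ defines a section of the bundle $\mathcal N$ on $Z'$ with fiber $\hp(2)/(\hp(2)\cap\fq_b)$. It also defines a section of the analogous bundle on $Z''$ formed from $\hp({\ge}2)$. Since the two orbits are open, both sections are transverse to zero. Thus $F=Z_y\cap Z'$ and $Z_y\cap Z''$ are smooth. By the theorem of Bia\l ynicki-Birula, $Z_y\cap Z''\to F$ is a fibration in affine spaces. Its rank is $d_b$, for $b\in Z'$ fixed by $\hat T$, because the Killing form makes $\hg/\fq_b$ dual to $\fn_b$.

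We claim that $H^*(F)$ is a sum of Hodge structures of type $(j,j)$. The Lie algebra
$$\fg'=\bigoplus_j\ \hk(4j)\oplus\hp(4j+2)$$
is reductive, since it is the fixed algebra of $\theta\exp(\pi\ii\operatorname{ad}h/2)$ on $\hg^\sigma$. It contains $y$ and $h$, and the centralizer of $h$ in it is $\hk(0)$. The map $b\mapsto\fq_b\cap\fg'$ identifies $Z'$ with a component of the fixed locus of $h$ in a partial flag variety of $\fg'$.

Let $\mathcal B$ be the variety of Borel subalgebras of $\fg'$ that contain $h$ and $y$. By \cite{DLP}, it is smooth and projective, and its homology is generated by algebraic cycles. A parabolic subalgebra that contains $h$ and $y$ contains a member of $\mathcal B$. So $F$ is the image of a union of components of $\mathcal B$. Hence $H^*(F)$ injects into $H^*(\mathcal B)$, which proves the claim.

The sets $Z_y\cap Z''$ filter $Z_y$, and they are stable under $C_y\subset\hat H$. This proves the first assertion. It also shows that $Z'$ contributes to $Q_{Z,y}(a,q)$ the trace of $a$ on
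$$q^{d_b}\sum_j(-q)^j\chi(F,\Omega_F^j).$$
Write $\Lambda_s=\sum_j s^j\bigwedge^j$. By the Koszul resolution and the conormal sequence, the last sum equals
$$\chi\big(Z',\,\Lambda_{-q}(T^*Z')\,\Lambda_{-1}(\mathcal N^*)\,\Lambda_{-q}(\mathcal N^*)^{-1}\big).$$
This is a series of virtual representations of $\hat H$. The Atiyah--Bott fixed point formula expresses its character as the part of \eqref{greenformula} indexed by the points of $Z'$.
\end{proof}

Let $\mathcal Y_Z$ be the variety of pairs $(b,y)$, with $y\in\fp^\sigma$ nilpotent and $b\in Z_y$.

\begin{proposition}\label{orbits}
We have
$$\frac{[\mathcal Y_Z]}{[K^\sigma]}=\sum_yq^{-\dim K^\sigma_y}\int_{C_y}\frac{Q_{Z,y}(a,q)}{\det(1-u\Ad a\mid\operatorname{Lie}C_y)}\,da .$$
\end{proposition}

\begin{proof}
Write $J=K^\sigma_y$ for the stabilizer of $y$. The orbit of $y$ contributes the virtual Poincar\'e series of the stack $Z_y/J$. By the Leray spectral sequence over $BJ$, this is the series of
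$$\big(H^*(Z_y)\otimes H_c^*(BJ^\circ)\big)^{J/J^\circ}.$$
Both factors are pure and even. The second is Poincar\'e dual to the ring $H^*(BJ^\circ)$ of $C_y^\circ$-invariant polynomials on $\operatorname{Lie}C_y$, and $BJ^\circ$ has dimension $-\dim J$. Molien's formula gives the result.
\end{proof}

\section{Back to the reduced space}\label{sec:back}

It remains to remove the semistability condition from Proposition \ref{series}. For a positive pair $(\sigma,Z)$, let $P_\sigma\subset K$ be the parabolic subgroup with Lie algebra $\fk^\sigma\oplus\fk_{>0}$. Let $V_Z\subset V$ be the set of points for which $\sigma$ is admissible and the limit of $b$ lies in $Z$. We use the convexity of the destabilizing part of the building, as Orlik does for period domains \cite{Or}.

\begin{proposition}\label{building}
We have
$$\varphi(U^{\nil})=\sum_{(\sigma,Z)}(-1)^{\dim\sigma}\,[K/P_\sigma]\;\varphi(V_Z^{\nil}).$$
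\end{proposition}

\begin{proof}
Take $\lambda$ integral, and spread all the data out over a finitely generated ring over which $T$ is split. By Katz's theorem \cite[Appendix]{HR}, a linear relation between the point counts of varieties over all finite fields of this ring implies the same relation between their virtual Poincar\'e polynomials. So we may work over a finite field $\mathbb F$.

The vectorial building of $K(\mathbb F)$ is the union of the $K(\mathbb F)$-translates of $\ft_\R$. Any two of its points lie in one translate. The fan $\Sigma$ divides it into finitely many cones. Each cone is conjugate to a unique dominant $\sigma\in\Sigma$, whose conjugates are parametrized by $(K/P_\sigma)(\mathbb F)$.

Fix $v=(b,x,y)\in V(\mathbb F)$. Admissibility for $v$ and the function $w=w(b,\cdot)$ are well defined on the building. Let $\mathcal C(v)$ be the set of admissible cones $\tau$ with $w>0$ on $\overline\tau\setminus\{0\}$. We claim that
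\begin{equation}\label{euler}
\sum_{\tau\in\mathcal C(v)}(-1)^{\dim\tau}=\begin{cases}1&\text{if $v$ is semistable,}\\0&\text{otherwise.}\end{cases}
\end{equation}
If $v$ is semistable, the only member of $\mathcal C(v)$ is $\{0\}$.

Suppose that $v$ is unstable. Since $\mathbb F$ is perfect, $v$ has a destabilizing cocharacter defined over $\mathbb F$ \cite{Ke}. Let $\ell$ be the invariant function on the building that is given on $\ft_\R$ by the sum of the absolute values of the weights of $\hg$. On each translate of $\ft_\R$, the function $\ell$ is a norm, the admissible set is convex, and $w$ is a minimum of linear functions. So, for small $\varepsilon>0$, the set of admissible $\xi\ne0$ with $w(\xi)\ge\varepsilon\ell(\xi)$ is non-empty and convex. Its section $\Pi$ by $\ell=1$ is therefore compact and contractible.

Compute the Euler characteristic of $\Pi$ cone by cone, using that $w$ and $\ell$ are linear on each cone. A non-zero $\tau\in\mathcal C(v)$ contributes an open cell of dimension $\dim\tau-1$. Any other cone either misses $\Pi$, or meets it in the part of an open polytope cut off by a closed half-space whose boundary crosses the polytope. Such a set has compactly supported Euler characteristic zero. So $\chi(\Pi)=1$ gives \eqref{euler}.

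Now sum \eqref{euler} over the points of $V^{\nil}(\mathbb F)$ with $W=0$, do the same with $W=1$, and subtract.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\sigma,Z)$ be a positive pair, and let $b\in Z$. The limit map sends $V_Z$ onto the part of $V^\sigma$ lying over $Z$. It is a fibration in affine spaces of dimension
$$\dim(T_bY)_{>0}+\dim(\fr_b\cap\hp)_{>0}+\dim\fp_{>0}.$$
It preserves the value of $W$ and the eigenvalues of $y$.

On $V^\sigma$, the function $W$ is linear in $x\in(\fr_b\cap\hp)^\sigma$. It vanishes identically in $x$ exactly when $y\in\fr_b^\perp=[\fq_b,\fq_b]$. For nilpotent $y$ this means $y\in\fq_b$. Hence
$$\varphi(V_Z^{\nil})=q^{\dim(T_bY)_{>0}+\dim(\fr_b\cap\hp)_{\ge0}+\dim\fp_{>0}}\,[\mathcal Y_Z].$$
We also have
\begin{gather*}
[K/P_\sigma]/[K]=q^{-\dim\fk_{>0}}/[K^\sigma],\qquad \dim K=\dim K^\sigma+2\dim\fk_{>0},\\
\dim(T_bY)_{<0}=\dim(\fn_b\cap\hk)_{>0},\qquad(\fr_b\cap\hp)_{<0}=(\fn_b\cap\hp)_{<0},
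\end{gather*}
and $\dim\widetilde E=\dim Y+\dim(\fr_b\cap\hp)$. Substituting these in Propositions \ref{series} and \ref{building} gives
$$\sum_j\dim H^j_K(S)\,u^{j/2}=\sum_{(\sigma,Z)}(-1)^{\dim\sigma}\,u^{c(\sigma,Z)+\dim Z-\dim K^\sigma}\,\frac{[\mathcal Y_Z]}{[K^\sigma]} .$$
By Proposition \ref{orbits}, the right side is \eqref{formula}. It involves only integral powers of $u$, so $H^*_K(S)$ vanishes in odd degrees. Theorem \ref{model} completes the proof.
\end{proof}

\section{Examples}

\subsection{Polygons in Minkowski $3$-space}
Let $G={\rm SU}(1,1)$, with $k_1\ge1$ future sides and $k_2\ge1$ past sides. Suppose that the future sides have the smaller total length. Then $K=\C^*$, the variety $Y$ is a point, and only $y=0$ contributes. One ray is positive, and it has $c=k_1-1$. Formula \eqref{formula} gives $(1-u^{k_1-1})/(1-u)$. This is the Poincar\'e polynomial of $\CP^{k_1-2}$, in agreement with \cite{BFGM}.

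\subsection{Polygons in $\mathfrak{sl}(3,\R)$}
Let $\lambda_i$ have eigenvalues $\alpha_i,0,-\alpha_i$, with $\alpha_i>0$. Call $J\subset\{1,\dots,n\}$ short if $\sum_{i\in J}\alpha_i<\sum_{i\notin J}\alpha_i$. Here $K={\rm SO}(3,\C)$, $Y=(\CP^1)^n$, and $\fp$ is the space of binary quartics. A nilpotent quartic lies in $\fq_b$ exactly when it vanishes to order at least three at every $b_i$.

For $\sigma=\{0\}$, the zero orbit contributes $(1+u)^n/(1-u^2)$. The two other nilpotent orbits have dimensions $3$ and $2$. For each of them $C_y$ is finite and $Z_y$ is a point. For the dominant ray, the positive pairs correspond to the short sets $J$, and $c=(n-|J|)+2|J|-3$. So \eqref{formula} becomes
$$u^{n-3}(1+u)+\frac1{1-u}\Big((1+u)^{n-1}-\sum_{J\text{ short}}u^{n-3+|J|}\Big).$$
When no subset has exactly half of the total length, this is the Poincar\'e polynomial of the polygon space.

\subsection{A disconnected space of triangles}
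Let $G={\rm Sp}(4,\R)$, so that $K={\rm GL}(2,\C)$ and $\fp=S^2\C^2\oplus(S^2\C^2)^*$. In the standard coordinates on $\ft_\R$, take
$$\lambda_1=\lambda_2=(2,-1),\qquad\lambda_3=(-5,-12).$$
This $\lambda$ is regular and generic. A point of $Y$ is a triple of lines $l_i\subset\C^2$. The space $\fn_{b_i}\cap\fp$ is $(l_i\cdot\C^2)\oplus(l_i^\perp)^2$ for $i=1,2$, and it is $(S^2\C^2)^*$ for $i=3$. Apart from $0$, only the rank one elements $y\in(S^2\C^2)^*$ contribute. Six cones occur in positive pairs, and their contributions to \eqref{formula}, multiplied by $(1-u)^2$, are as follows.
$$
\begin{array}{l|l}
\text{generators of }\sigma&\text{contribution}\\ \hline
\text{none}&(1+u)^2+(1-u^2)\\
(1,-1)&-u(1+u)^2\\
(0,-1)&-4u(1+u)-(1-u^2)\\
(-1,-1)&-u(1+u)^2\\
(1,-1),\ (0,-1)&u^2(1+u)^2\\
(0,-1),\ (-1,-1)&(1+u)^3
\end{array}
$$
Adding them and dividing by $(1-u)^2$ gives
$$P(M(\lambda))=2+3u+u^2 .$$
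Here $S=\widetilde S$, so $M(\lambda)$ is a complex orbifold of dimension two. It therefore has two components, exactly one of which is compact. By contrast, the non-empty polygon spaces of compact groups \cite{Ki}, and those of Minkowski $3$-space with time-like sides \cite{BFGM}, are connected.

\begin{thebibliography}{KNWG}

\bibitem[BBS]{BBS} K. Behrend, J. Bryan and B. Szendr\H oi, Motivic degree zero Donaldson--Thomas invariants, Invent. Math. 192 (2013).

\bibitem[Bie]{Bie} R. Bielawski, Lie groups, Nahm's equations and hyperk\"ahler manifolds, arXiv:math/0509515.

\bibitem[Bi1]{Bi1} O. Biquard, Sur les \'equations de Nahm et la structure de Poisson des alg\`ebres de Lie semi-simples complexes, Math. Ann. 304 (1996).

\bibitem[Bi2]{Bi2} O. Biquard, Extended correspondence of Kostant--Sekiguchi--Vergne, preprint.

\bibitem[BFGM]{BFGM} I. Biswas, C. Florentino, L. Godinho and A. Mandini, Polygons in Minkowski three space and parabolic Higgs bundles of rank two on $\CP^1$, arXiv:1206.1720.

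\bibitem[CN]{CN} T.-H. Chen and D. Nadler, Real and symmetric matrices, arXiv:2006.10279.

\bibitem[CV]{CV} W. Crawley-Boevey and M. Van den Bergh, Absolutely indecomposable representations and Kac--Moody Lie algebras, Invent. Math. 155 (2004).

\bibitem[DLP]{DLP} C. De Concini, G. Lusztig and C. Procesi, Homology of the zero-set of a nilpotent vector field on a flag manifold, J. Amer. Math. Soc. 1 (1988).

\bibitem[FR]{FR} J. Fisher and S. Rayan, Hyperpolygons and Hitchin systems, arXiv:1410.6467.

\bibitem[F]{F} P. Foth, Polygons in Minkowski space and Gelfand--Tsetlin for pseudounitary groups, arXiv:math/0703525.

\bibitem[Gu]{Gu} D. Gubarevich, Polynomial realizations and wheel conditions for moment-map zero fibres, arXiv:2601.00124.

\bibitem[HLR]{HLR} T. Hausel, E. Letellier and F. Rodriguez-Villegas, Arithmetic harmonic analysis on character and quiver varieties, arXiv:0810.2076.

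\bibitem[HR]{HR} T. Hausel and F. Rodriguez-Villegas, Mixed Hodge polynomials of character varieties, with an appendix by N. Katz, Invent. Math. 174 (2008).

\bibitem[HK]{HK} J.-C. Hausmann and A. Knutson, The cohomology ring of polygon spaces, Ann. Inst. Fourier 48 (1998).

\bibitem[HL]{HL} P. Heinzner and F. Loose, Reduction of complex Hamiltonian $G$-spaces, Geom. Funct. Anal. 4 (1994).

\bibitem[HKLR]{HKLR} N. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v cek, Hyperk\"ahler metrics and supersymmetry, Comm. Math. Phys. 108 (1987).

\bibitem[KNWG]{KNWG} M. Kamgarpour, G. Nam, B. Whitbread and S. Giannini, Counting points on generic character varieties, arXiv:2409.04735.

\bibitem[Ke]{Ke} G. Kempf, Instability in invariant theory, Ann. of Math. 108 (1978).

\bibitem[Ki]{Ki} F. Kirwan, Cohomology of quotients in symplectic and algebraic geometry, Princeton University Press, 1984.

\bibitem[Kon]{Kon} H. Konno, On the cohomology ring of the hyperK\"ahler analogue of the polygon spaces, Contemp. Math. 309 (2002).

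\bibitem[KR]{KR} B. Kostant and S. Rallis, Orbits and representations associated with symmetric spaces, Amer. J. Math. 93 (1971).

\bibitem[Kov]{Kov} A. Kovalev, Nahm's equations and complex adjoint orbits, Quart. J. Math. 47 (1996).

\bibitem[Kr]{Kr} P. Kronheimer, A hyper-K\"ahlerian structure on coadjoint orbits of a semisimple complex group, J. London Math. Soc. 42 (1990).

\bibitem[Le]{Le} E. Lerman, Gradient flow of the norm squared of a moment map, Enseign. Math. 51 (2005).

\bibitem[LY]{LY} G. Lusztig and Z. Yun, $\mathbb Z/m$-graded Lie algebras and perverse sheaves, II, arXiv:1604.00659.

\bibitem[Mu]{Mu} I. Mundet i Riera, A Hilbert--Mumford criterion for polystability in Kaehler geometry, arXiv:0804.1067.

\bibitem[Na]{Na} H. Nakajima, Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras, Ann. of Math. 160 (2004).

\bibitem[Ne]{Ne} A. Neeman, The topology of quotient varieties, Ann. of Math. 122 (1985).

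\bibitem[Or]{Or} S. Orlik, The cohomology of period domains for reductive groups over finite fields, arXiv:math/9907100.

\bibitem[Pa]{Pa} P.-E. Paradan, Horn problem for quasi-hermitian Lie groups, arXiv:2006.08166.

\bibitem[RS]{RS} R. Richardson and P. Slodowy, Minimum vectors for real reductive algebraic groups, J. London Math. Soc. 42 (1990).

\end{thebibliography}

\end{document}
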